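\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}_{\bar\Gamma}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Concavity by reflection]{Concavity by reflection in locally symmetric spaces with nonnegative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the elliptic and parabolic concavity principles of Aryan and Law \cite{AL} on nonnegatively curved locally symmetric spaces. Averaging the solution with its reflection in a geodesic midpoint replaces all computations with spatial derivatives of Jacobi fields. The proof also shows that their restriction on the diameter of the domain is unnecessary.
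\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A function is shown to be concave by comparing its value at the midpoint of a geodesic with its values at the two ends. On a curved space, applying the maximum principle to this comparison appears to require the second derivatives of a geodesic with respect to its endpoints. These derivatives account for most of the work of Langford and Scheuer \cite{LS} on the sphere, and of Aryan and Law \cite{AL} on locally symmetric spaces. In this paper we prove their theorems without computing any such derivative.

Throughout, $\M$ is a Riemannian manifold of dimension $n\geq1$ with $\nabla R=0$ and nonnegative sectional curvature, and $\Omega\subset\M$ is a domain whose closure is compact and geodesically convex. Thus any $x,y\in\bar\Omega$ are the endpoints of exactly one minimizing geodesic $\gamma_{x,y}:[-1,1]\to\M$, and it lies in $\bar\Omega$. We write $m(x,y)=\gamma_{x,y}(0)$ for its midpoint. We fix an open convex symmetric cone $\Gamma\subset\R^n$ containing $(0,\infty)^n$, and let $\D$ be the set of symmetric matrices $S$ whose eigenvalues $\lambda_1(S)\leq\dots\leq\lambda_n(S)$ form a point of $\bar\Gamma$.

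\begin{theorem}[Elliptic case]\label{thm:elliptic}
Let $u\in C^2(\Omega)\cap C^1(\bar\Omega)$ solve
\[
f(|\nabla u|,-\nabla^2u)=b(\cdot,u,|\nabla u|)\quad\text{in }\Omega,
\]
where $f:[0,\infty)\times\D\to\R$ and $b:\Omega\times\R\times[0,\infty)\to\R$ satisfy the following.
\begin{enumerate}
\item[(f1)] $f(p,S)$ depends only on $p$ and the eigenvalues of $S$, and it is monotone: $f(p,S)\leq f(q,T)$ if $p\leq q$ and $\lambda_i(S)\leq\lambda_i(T)$ for all $i$.
\item[(f2)] $f\big(p,\frac12(S+T)\big)\leq\frac12f(p,S)+\frac12f(p,T)$.
\item[(b1)] $b(x,r,p)$ is strictly decreasing in $r$ and non-increasing in $p$.
\item[(b2)] Whenever $x$, $y$ and $m(x,y)$ lie in $\Omega$ and $p\geq0$,
\[
b\big(m(x,y),\tfrac12(u(x)+u(y)),p\big)\geq\tfrac12b(x,u(x),p)+\tfrac12b(y,u(y),p).
\]
\end{enumerate}
Assume also that
\begin{equation}\label{eq:bdry}
Du_x(\dot\gamma_{x,y}(-1))>Du_y(\dot\gamma_{x,y}(1))\quad\text{for all }x\in\partial\Omega,\ y\in\bar\Omega\setminus\{x\}.
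\end{equation}
Then $u$ is concave.
\end{theorem}

The same argument applies to the evolution equation.

\begin{theorem}[Parabolic case]\label{thm:parabolic}
Let $u\in C^2(\Omega\times(0,T])\cap C^1(\bar\Omega\times(0,T])$ be continuous on $\bar\Omega\times[0,T]$ and solve
\[
\partial_tu=-f(|\nabla u|,-\nabla^2u)+b(\cdot,u,|\nabla u|)\quad\text{in }\Omega\times(0,T].
\]
Assume \textup{(f1)}, \textup{(f2)} and \textup{(b1)}, and that $u(\cdot,t)$ satisfies \textup{(b2)} and \eqref{eq:bdry} for each $t\in(0,T]$. If $u(\cdot,0)$ is concave, then so is every $u(\cdot,t)$.
\end{theorem}

\begin{remark}[Comparison with the original statements]\label{rmk:compare}
These are Theorems 1.1 and 1.2 of \cite{AL} with one hypothesis deleted, namely that $\operatorname{diam}\Omega<\pi/\sqrt A$ for an upper curvature bound $A$. Condition (f1) combines the first three conditions on $f$ in \cite{AL}. We have written out three conventions that are tacit there. First, $\bar\Omega$ is compact, which is automatic for a bounded domain in a complete manifold (see also \S\ref{sec:examples}). Second, the initial values are attained continuously. Third, $y\neq x$ in \eqref{eq:bdry}, which would otherwise read $0>0$.
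\end{remark}

\subsection{Background}
The two-point maximum principle for concavity in $\R^n$ is due to Korevaar \cite{Kor}, and was refined by Kennington \cite{Ken} and Kawohl \cite{Kaw}. Langford and Scheuer \cite{LS} carried it to $\Sph^n$ by differentiating the Jacobi equation with respect to the endpoints. Aryan and Law \cite{AL} then treated locally symmetric spaces. They showed that certain combinations of the differentiated Jacobi fields solve ODEs with odd forcing terms, and therefore vanish at the midpoint. Theirs is the only earlier proof in this generality that we know of.

In the same class of spaces, Le and Barden \cite{LB} had studied the motion of an intermediate point of a geodesic whose ends are coupled diffusions, with applications to linear parabolic equations. Hsu \cite{Hsu} has recently shown that Dirichlet ground states of convex domains in these spaces need not be log-concave when the curvature is non-constant. That problem is not covered by the theorems above.

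We keep the outline of \cite{LS,AL}: the two-point function, the two kinds of directions in which it is tested, the eigenvalue comparison \cite[Lemma 2.1]{LS} (reproved below in one line), and the way the hypotheses on $f$ and $b$ are used. Our geometric tools, geodesic reflection and translation along a geodesic, go back to \'E.~Cartan; see \cite[Chapter IV]{Hel}. The parity found in \cite{AL} can be viewed as an infinitesimal trace of this reflection. Our contribution is to apply the reflection to the solution itself.

\subsection{Proof sketch}
Suppose that
\begin{equation}\label{eq:Z}
Z(x,y)=u(m(x,y))-\tfrac12\big(u(x)+u(y)\big)
\end{equation}
has a negative minimum at $(x,y)$, and let $\sigma$ be the geodesic reflection in $z=m(x,y)$. Pivoting the geodesic about $z$ shows that the even part
\[
w=\tfrac12(u+u\circ\sigma)
\]
has a local maximum at $y$. Next we slide the geodesic by parallel transport, moving $z$ along a geodesic. If one end follows a curve $c(s)$, then the other follows $\sigma(c(-s))$, so together they contribute $-(w\circ c)''(0)$ to the second derivative of $Z$. Since $y$ is a critical point of $w$, \emph{the acceleration of $c$ does not enter}.

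This observation replaces the differentiated Jacobi equation, its analysis, and the expansion of the Hessian of $Z$ \cite[\S2.2 and Lemma 3.3]{AL}. We do not even use that $m$ is differentiable, which is why no diameter bound is needed.

\subsection{Organization}
The two motions of a geodesic are constructed in \S\ref{sec:geometry}, and both theorems are deduced in \S\ref{sec:proofs}. Two examples in \S\ref{sec:examples} illustrate the hypotheses on the domain.

\section{Reflections on locally symmetric spaces}\label{sec:geometry}

\subsection{Setup and the midpoint reflection}
We first check that a geodesic remains admissible when it is perturbed.

\begin{lemma}\label{lem:open}
The map $\Phi:\bar\Omega\times\bar\Omega\to T\M$, $\Phi(x,y)=\dot\gamma_{x,y}(0)$, is continuous, and $\Phi(\Omega\times\Omega)$ is open in $T\M$. In particular, $m$ is continuous.
\end{lemma}

\begin{proof}
Let $(x_k,y_k)\to(x,y)$. The geodesics $\gamma_{x_k,y_k}$ have bounded speed and stay in the compact set $\bar\Omega$. So every subsequence has a further subsequence converging in $C^1$ to a minimizing geodesic from $x$ to $y$, which must be $\gamma_{x,y}$. Hence $\Phi$ is continuous. It is injective because a geodesic is determined by its velocity at $0$. By invariance of domain \cite[Theorem 2B.3]{Hat}, a continuous injection between manifolds of the same dimension, here $2n$, has open image.
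\end{proof}

Along any geodesic $\gamma(\tau)$ of $\M$, the operator $R(\cdot,\dot\gamma)\dot\gamma$ is represented in a parallel orthonormal frame by a symmetric matrix $L$. This matrix is constant since $\nabla R=0$, and $L\geq0$ by the curvature assumption. The Jacobi equation is $\ddot J+LJ=0$, so in this frame
\begin{align}
J(0)=0\quad&\Longrightarrow\quad J(-\tau)=-J(\tau),\label{eq:odd}\\
\dot J(0)=0\quad&\Longrightarrow\quad J(\tau)=\cos(\tau\sqrt L)\,J(0).\label{eq:even}
\end{align}
These two formulas are all that we use about the curvature.

For the rest of this section, fix distinct $x,y\in\Omega$, and put $\gamma=\gamma_{x,y}$, $z=\gamma(0)$ and $v=\dot\gamma(0)$. The next lemma is Cartan's; we include the proof because we need it along the whole of $\gamma$.

\begin{lemma}\label{lem:sigma}
The rule $\sigma(\exp_z\eta)=\exp_z(-\eta)$, for $\eta$ near the segment $[-v,v]\subset T_z\M$, defines an isometry of a neighborhood of $\gamma([-1,1])$. It exchanges $x$ and $y$, and $D\sigma_z=-I$.
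\end{lemma}

\begin{proof}
A minimizing geodesic is injective, and an interior point of it is not conjugate to any other point of it \cite[Chapter 10]{Lee}. So $\exp_z$ is injective and nonsingular along the compact segment $[-v,v]$, hence a diffeomorphism on some neighborhood $W=-W$ of that segment. For $\eta\in W$ and $\xi\in T_z\M$, apply \eqref{eq:odd} to the Jacobi field $J(\tau)=(D\exp_z)_{\tau\eta}(\tau\xi)$. This gives $|(D\exp_z)_\eta\xi|=|(D\exp_z)_{-\eta}\xi|$, which says that $\sigma$ is an isometry.
\end{proof}

\subsection{Pivoting and sliding a geodesic}

\begin{proposition}\label{prop:motions}
There is a linear map $V:T_z\M\to T_y\M$ with $\|V\|\leq1$ such that the following hold.
\begin{enumerate}
\item[(i)] $m(\sigma(y'),y')=z$ for all $y'$ near $y$.
\item[(ii)] For each $\xi\in T_z\M$ there is a smooth curve $c$ with $c(0)=y$, $c'(0)=V\xi$ and
\[
m\big(\sigma(c(-s)),c(s)\big)=\exp_z(s\xi)\quad\text{for small }|s|.
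\]
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:open}, for every $\eta\in T\M$ near $v$, the midpoint of $\exp(-\eta)$ and $\exp(\eta)$ is the base point of $\eta$. Taking $\eta\in T_z\M$ gives (i).

For (ii), let $v_s$ be the parallel transport of $v$ along $z_s=\exp_z(s\xi)$, and set $c(s)=\exp(v_s)$. The isometry $\sigma$ sends $z_{-s}$ to $z_s$, preserves parallel transport, and has $D\sigma(v)=-v$. Hence $D\sigma(v_{-s})=-v_s$, and so $\sigma(c(-s))=\exp(-v_s)$. Taking $\eta=v_s$ gives the midpoint identity.

Finally, $J(\tau)=\partial_s|_{s=0}\exp(\tau v_s)$ is a Jacobi field along $\gamma$ with $J(0)=\xi$ and $\dot J(0)=\nabla_sv_s|_{s=0}=0$. By \eqref{eq:even}, $c'(0)=J(1)=V\xi$, where $V$ is $\cos\sqrt L$ followed by parallel transport from $z$ to $y$. Since $L\geq0$, we have $\|V\|\leq1$.
\end{proof}

\section{Concavity principles}\label{sec:proofs}

\subsection{Minima of the two-point function}
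In this subsection $u\in C^2(\Omega)\cap C^1(\bar\Omega)$ satisfies all hypotheses of Theorem \ref{thm:elliptic} except possibly the equation, and $-\nabla^2u$ takes values in $\D$. We suppose that the function $Z$ in \eqref{eq:Z} attains a \emph{negative} minimum over $\bar\Omega\times\bar\Omega$ at $(x,y)$. Then $x\neq y$, and we put $z=m(x,y)$.

\begin{lemma}\label{lem:interior}
The points $x$, $y$ and $z$ lie in $\Omega$.
\end{lemma}

\begin{proof}
Let $\gamma=\gamma_{x,y}$ and $\phi=u\circ\gamma$. On $0\leq s\leq1$ the function
\[
Z(\gamma(2s-1),y)=\phi(s)-\tfrac12\phi(2s-1)-\tfrac12\phi(1)
\]
is least at $s=0$, so $\phi'(-1)\leq\phi'(0)$. If $x$ or $z$ were in $\partial\Omega$, then \eqref{eq:bdry} for the pair $(x,z)$ or $(z,x)$ respectively would give $\phi'(-1)>\phi'(0)$. Thus $x,z\in\Omega$, and $y\in\Omega$ by symmetry.
\end{proof}

\begin{lemma}\label{lem:key}
The function $Pu=f(|\nabla u|,-\nabla^2u)-b(\cdot,u,|\nabla u|)$ satisfies
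\[
Pu(z)<\tfrac12\big(Pu(x)+Pu(y)\big).
\]
\end{lemma}

\begin{proof}
Near $y$, define $\tilde u=u\circ\sigma$ and $w=\frac12(u+\tilde u)$. Proposition \ref{prop:motions}(i) gives $Z(\sigma(y'),y')=u(z)-w(y')$, so $w$ has a local maximum at $y$. Hence
\begin{equation}\label{eq:pivot}
\nabla w(y)=0\qquad\text{and}\qquad B:=-\nabla^2w(y)\geq0.
\end{equation}
In particular $\nabla\tilde u(y)=-\nabla u(y)$. As $\sigma$ is an isometry, $|\nabla u(x)|=|\nabla u(y)|=:q$.

Now let $\xi\in T_z\M$. By Proposition \ref{prop:motions}(ii), the function
\[
h(s)=Z\big(\sigma(c(-s)),c(s)\big)=u(\exp_z(s\xi))-\tfrac12u(c(s))-\tfrac12\tilde u(c(-s))
\]
has a minimum at $s=0$. Replacing $s$ by $-s$ reverses a first derivative at $0$ and preserves a second derivative. Therefore, using \eqref{eq:pivot} in both lines,
\begin{align*}
0=h'(0)&=\langle\nabla u(z),\xi\rangle-\langle\nabla u(y),V\xi\rangle,\\
0\leq h''(0)&=\langle\nabla^2u(z)\xi,\xi\rangle-(w\circ c)''(0)=\langle\nabla^2u(z)\xi,\xi\rangle+\langle BV\xi,V\xi\rangle.
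\end{align*}
The first line gives $p:=|\nabla u(z)|\leq q$, and the second gives $-\nabla^2u(z)\leq V^*BV$.

With $C=B^{1/2}V$, the operator $V^*BV=C^*C$ has the same eigenvalues as $CC^*=B^{1/2}VV^*B^{1/2}\leq B$. By the min-max principle, $\lambda_i(-\nabla^2u(z))\leq\lambda_i(B)$ for all $i$. Moreover, $B$ is the average of $-\nabla^2u(y)$ and $-\nabla^2\tilde u(y)$, and the latter has the same eigenvalues as $-\nabla^2u(x)$ because $\sigma$ is an isometry. So (f1) and (f2) give
\[
f(p,-\nabla^2u(z))\leq f(q,B)\leq\tfrac12f(q,-\nabla^2u(x))+\tfrac12f(q,-\nabla^2u(y)).
\]
On the other hand, $Z(x,y)<0$ and $p\leq q$, so (b1) and (b2) give
\[
b(z,u(z),p)>b\big(z,\tfrac12(u(x)+u(y)),q\big)\geq\tfrac12b(x,u(x),q)+\tfrac12b(y,u(y),q).
\]
Subtracting the last display from the one before it proves the lemma.
\end{proof}

\subsection{Proofs of the theorems}
A continuous midpoint-concave function on an interval is concave. Applying this along geodesics, we see that in both cases it is enough to prove $Z\geq0$. By Lemma \ref{lem:open}, $Z$ is continuous.

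\begin{proof}[Proof of Theorem \ref{thm:elliptic}]
If $Z$ is negative somewhere, it attains a negative minimum on $\bar\Omega\times\bar\Omega$. Since $Pu\equiv0$, Lemma \ref{lem:key} then gives $0<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:parabolic}]
Let $Z(x,y,t)$ be the function \eqref{eq:Z} formed from $u(\cdot,t)$. If it is negative somewhere, it attains a negative minimum at some $(x,y,t_0)\in\bar\Omega\times\bar\Omega\times[0,T]$, and $t_0>0$ because $u(\cdot,0)$ is concave. Apply Lemmas \ref{lem:interior} and \ref{lem:key} to $u(\cdot,t_0)$. Since $Pu=-\partial_tu$, they give $\partial_tZ(x,y,t_0)>0$. Thus $Z(x,y,\cdot)$ is smaller just before $t_0$, a contradiction.
\end{proof}

\section{Domain conditions and examples}\label{sec:examples}

\subsection{Diameter}
Removing the diameter bound does admit new cases. Take $\M=\Sph^2\times\R$, whose curvatures lie in $[0,1]$, and $\Omega=U\times(-\ell,\ell)$. Here $U$ is a cap of radius less than $\pi/2$ about the north pole, and $\ell$ is arbitrarily large. Then $\bar\Omega$ is compact and geodesically convex. Let $H$ be the height function on $\Sph^2$ and $\rho$ the coordinate on $\R$. The function $u=H-\rho^2$ solves
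\[
-\Delta u=3H-\rho^2+2-u.
\]
Both $u$ and $3H-\rho^2$ have negative definite Hessian on $\bar\Omega$, so all hypotheses of Theorem \ref{thm:elliptic} hold.

\subsection{Compactness}
Compactness of $\bar\Omega$ is used in \cite{AL}, as it is here, to find a minimum of $Z$. It cannot be dropped from either statement if incomplete manifolds are allowed. On $\M=\Omega=(-1,1)$ the boundary condition is vacuous, and $u=\cosh$ solves $-u''=-u$ without being concave.

\end{document}
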